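# Solution-space structure of number partitioning: from bounded clusters to a single cluster

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the cluster structure of the random number-partitioning problem. Solutions are the configurations below an energy cutoff, chosen so that they make up a fraction $2^{-\kappa N+o(N)}$ of all configurations. Two solutions are neighbors if they differ in at most $\delta N$ variables. The main result is a sharp transition at $h(\delta)=\kappa$, where $h$ is the binary entropy. Below it, all clusters have bounded size and almost all are single configurations. Above it, all solutions form one cluster of bounded diameter. This holds for perfect partitions as well as in the unsolvable phase. We also determine the minimum distance between solutions and the number of clusters at the transition. Both show explicit deviations from random bit strings, which earlier simulations had found to be almost indistinguishable from this problem.

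## 1. Introduction

The difficulty of a random optimization problem is often attributed to the way its solutions split into clusters. Hartmann, Mann and Radenbach [1] tested this idea numerically. For vertex cover they saw the cluster structure change at the easy-hard transition. For the number-partitioning problem (NPP) they saw no such change. In both phases the low-energy configurations were far apart, and their number of clusters closely followed that of random bit strings (RBS).

The energies of the NPP are well understood. The transition between a solvable and an unsolvable phase was located by Mertens [2] and proved by Borgs, Chayes and Pittel [3]. A fixed number of consecutive energy levels behaves as in the random-energy model, and the corresponding configurations are uncorrelated [4,5].

For exponentially many solutions, the known geometric results exclude nearby solutions. For Gaussian numbers, Gamarnik and Kızıldağ [6] proved that solutions are separated by a linear distance when $\kappa>1/2$, and that certain overlaps among several solutions are forbidden for every $\kappa>0$. Kızıldağ [7] proved that a planted solution is isolated. Mallarapu and Sellke [8] used the isolation of solutions to prove hardness for low-degree algorithms. To our knowledge, no matching existence result has been shown, and neither has a threshold for connectivity.

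This paper supplies these results. Theorem 1 gives the exact radius at which the solution space becomes connected. Theorem 2 gives the exact minimum distance. Theorem 3 gives the limiting number of clusters inside the transition window. The exclusion halves of Theorems 1 and 2 are first-moment arguments of the kind used in [6–8]. The main difficulty is connectivity: exponentially many pairs of solutions must be joined, although the instance contains only $N$ random numbers.

## 2. Model

Let $a_1,\dots,a_N$ be independent and uniform on $\{0,\dots,Q-1\}$, where $Q=2^M$ and $M=O(N)$. A configuration $x\in\{0,1\}^N$, with spins $\sigma_i=2x_i-1$, has energy
$$E(x)=\Big|2a\cdot x-\sum_i a_i\Big|=|a\cdot\sigma|.$$
For an integer $w=w_N\ge1$, the set of *solutions* is $S=\{x:E(x)\le w\}$. Throughout we assume
$$p:=w/Q=2^{-\kappa N+o(N)},\qquad 0<\kappa<1. \tag{1}$$

For $w=1$ the solutions are the perfect partitions ($E=0$ or $E=1$, according to the parity of $\sum a_i$), and $\kappa=\lim M/N$. In the unsolvable phase $\lim M/N>1$, the cutoff $w$ is exponentially large and $S$ consists of the lowest-lying configurations.

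As in [1], two solutions are *neighbors* if their Hamming distance is at most $d$. A *cluster* is a connected component of the resulting graph.

Logarithms are to base 2, and $h(\delta)=-\delta\log\delta-(1-\delta)\log(1-\delta)$. For $\delta\le1/2$, a ball of radius $\delta n$ in $\{0,1\}^n$ has $2^{nh(\delta)+o(n)}$ points. We define $\delta_c\in(0,1/2)$ by
$$h(\delta_c)=\kappa .$$
This is the radius at which RBS of density $2^{-\kappa N}$ acquire neighbors. We write "whp" for "with probability tending to one", and $\|\theta\|$ for the distance from $\theta$ to $\mathbb Z$. All estimates are for large $N$.

## 3. Counting methods

We will often use that an affine subspace of dimension $q$ contains at most $2^q$ vertices of a cube. This holds because it projects injectively onto some $q$ coordinates.

**Lemma 1.** *Let $v_1,\dots,v_q$ be linearly independent integer vectors, and let $I_1,\dots,I_q$ be sets of at most $3w$ integers each. Then*
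$$\mathbb P(a\cdot v_j\in I_j\text{ for all }j)\le(3p)^q.$$

*Proof.* Choose $q$ coordinates on which the vectors are independent, and fix the other numbers. The map from the $q$ free numbers to $(a\cdot v_j)_j$ is injective. So at most $(3w)^q$ of the $Q^q$ outcomes qualify. ∎

Next consider only the first $n$ numbers, where $N/2\le n\le N$. The *level* of $x\in\{0,1\}^n$ is $\ell(x)=\lfloor a\cdot x/w\rfloor$. There are at most $2N/p$ levels. Put $R=2^{N^{2/3}}$.

**Lemma 2.** *Fix a radius whose balls in $\{0,1\}^n$ have volume $V\ge1/p$. Whp every such ball has at most $RpV$ points on any one level. Consequently every level has at most $Rp2^n$ points.*

*Proof.* Let $W$ count the points of a given ball on a given level. Consider $k$-tuples of points of the ball that have linear rank $q$. Choosing first a basis and then the other points shows that there are at most $\binom kqV^q2^{k^2}$ of them. Lemma 1 gives
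$$\mathbb EW^k\le2^{k^2}(1+3pV)^k\le(2^{k+2}pV)^k.$$
With $k=\lceil\sqrt N\rceil$, Markov's inequality gives $\mathbb P(W>RpV)\le2^{-(1-o(1))N^{7/6}}$. There are only $2^{O(N)}$ balls and levels. The last claim follows by averaging over the center of the ball. ∎

## 4. Completion method

We now show how to turn partial configurations into exact solutions. Filling the gaps between subset sums with further random numbers goes back to Lueker [9]. The method is also related to hashing by subset sums [10] and to sprinkling in percolation [11]. The version needed here treats a whole tuple of configurations at once, and it treats exponentially many sets of tuples simultaneously.

Fix $\eta\in(0,1/4)$ and split the numbers into three blocks:

- a *main block* of $n=N-m-r$ numbers, with sum $A$;
- a *register* $b_1,\dots,b_m$ of $m=\lfloor\eta N\rfloor$ numbers, with sum $B$;
- a constant number $r$ of *spare* numbers.

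The characteristic function of one number satisfies
$$|\psi(\theta)|:=\big|\mathbb Ee^{2\pi i\theta a_1}\big|=\frac{|\sin\pi Q\theta|}{Q|\sin\pi\theta|}\le\frac1{2Q\|\theta\|}. \tag{2}$$

**Lemma 3.** *Let $\varphi(\theta)=\prod_{i\le m}\cos(\pi\theta b_i)$. There is $c>0$ such that whp $|\varphi(\theta)|\le2^{-cN}$ for all $1/(2Q)\le|\theta|\le1/2$.*

*Proof.* We have $|\varphi'|\le\pi mQ$. So it suffices to prove $|\varphi|\le2^{-cN}/2$ on a grid of spacing $2^{-cN}/(2\pi mQ)$. This grid has $O(NQ2^{cN})$ points.

Fix a large integer $D$. Call $\theta$ *exceptional* if $\|j\theta\|\le\sqrt D/Q$ for some $1\le j\le D$. The exceptional set consists of $O(1)$ intervals of length $O(1/Q)$, so it contains $O(N2^{cN})$ grid points.

For nonexceptional $\theta$, (2) gives
$$\mathbb E\cos^{2D}(\pi\theta b_1)=4^{-D}\sum_{|j|\le D}\binom{2D}{D+j}\psi(j\theta)\le\frac2{\sqrt D}.$$
For every $\theta$ in the stated range, (2) gives $|\psi(\theta)|\le3/4$, and hence $\mathbb E\cos^2(\pi\theta b_1)\le7/8$.

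Apply Markov's inequality with power $2D$ at the nonexceptional points and with power 2 at the others. The total failure probability is
$$O(N)\Big[Q\,2^{(2D+1)cN}(2/\sqrt D)^m+2^{3cN}(7/8)^m\Big].$$
Since $M=O(N)$, we can choose $D$ with $Q(2/\sqrt D)^m\le2^{-N}$. A sufficiently small $c$ then makes both terms vanish. ∎

A main-block configuration $x\in\{0,1\}^n$ is *$K$-central* if $|a\cdot x-A/2|\le KQ\sqrt N$. A set of $L$-tuples of $K$-central configurations is *rich* if the level vector $(\ell(x_1),\dots,\ell(x_L))$ takes at least $p^{-L}2^{-N^{3/4}}$ values on it.

**Lemma 4.** *Given $\eta$ and $L$, there is a constant $r$ such that the following holds for every fixed $K$. Fix the main block and any collection of at most $4^N$ rich sets. Then whp, uniformly in these data, each of the sets contains a tuple all of whose members extend to solutions.*

*Proof.* Fix a register that satisfies Lemma 3 and $\sum b_i^2\ge mQ^2/4$. Both hold whp.

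*Step 1: the register reaches almost every target.* For a given rich set, let $\mathcal G$ consist of those $g\in\mathbb Z^L$ for which some tuple of the set satisfies
$$0\le a\cdot x_j-g_j\le w-1\qquad(1\le j\le L).$$
Each level vector yields at least $w^L$ vectors $g$. Each $g$ is compatible with at most $2^L$ level vectors. Hence
$$|\mathcal G|\ge(Q/2)^L2^{-N^{3/4}}.$$
All coordinates of $g\in\mathcal G$ lie within $(K+1)Q\sqrt N$ of $A/2$.

Let $\nu$ be the law of a uniformly chosen subset sum of the register:
$$\nu(t)=\int_{-1/2}^{1/2}\varphi(\theta)e^{2\pi i\theta(B/2-t)}\,d\theta .$$
Let $\nu_0(t)$ be the same integral over $|\theta|\le1/(2Q)$. Put $s^2=\sum b_i^2/4$, which is of order $NQ^2$.

Substitute $\theta=u/(2\pi s)$. On the range defining $\nu_0$ we have $0\le\varphi\le e^{-u^2/2}$, and $\varphi\to e^{-u^2/2}$ for fixed $u$. By dominated convergence,
$$s\,\nu_0(t)=(2\pi)^{-1/2}e^{-(t-B/2)^2/(2s^2)}+o(1)$$
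uniformly in $t$. So there is $c_1>0$ with $\nu_0(t)\ge c_1/(Q\sqrt N)$ whenever $|t-B/2|\le(K+2)Q\sqrt N$.

Let $\mu$ be the uniform distribution on $\mathcal G$. On the box
$$\mathcal B=\{t\in\mathbb Z^L:\ |t_j-(A+B)/2|\le Q\sqrt N\text{ for all }j\}$$
we obtain $\mu*\nu_0^{\otimes L}\ge(c_1/(Q\sqrt N))^L$.

By Lemma 3, the Fourier transform of $\nu^{\otimes L}-\nu_0^{\otimes L}$ is bounded by $2^{-cN}$. Parseval's identity gives
$$\|\mu*\nu^{\otimes L}-\mu*\nu_0^{\otimes L}\|_2^2\le4^{-cN}/|\mathcal G|.$$
Call $t\in\mathcal B$ *missed* if $\mu*\nu^{\otimes L}(t)=0$. The number of missed points is at most
$$\frac{4^{-cN}}{|\mathcal G|}\Big(\frac{Q\sqrt N}{c_1}\Big)^{2L}\le2^{-cN}Q^L. \tag{3}$$

*Step 2: the spare numbers provide several targets.* Take an integer $T\ge\max(4,3/c)$ and put $r=TL$. Write the spare numbers as $f_{ij}$ with $i\le T$ and $j\le L$. Put
$$t^*=\Big\lceil\tfrac12\Big(A+B+\sum f_{ij}-w\Big)\Big\rceil,\qquad t^{(i)}=(t^*-f_{ij})_{j\le L}\in\mathcal B.$$
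Every full configuration with subset sum in $\{t^*,\dots,t^*+w-1\}$ is a solution.

Suppose some $t^{(i)}$ is not missed. Then there is $g\in\mathcal G$ such that each $t^*-f_{ij}-g_j$ is a subset sum of the register. Take a tuple belonging to $g$. Extend $x_j$ by that subset of the register and by the single spare number $f_{ij}$. All $L$ extensions are solutions.

It remains to bound the probability that all the $t^{(i)}$ are missed. The map $f\mapsto(t^{(1)},\dots,t^{(T)})$ is injective. Indeed, the sum of all $r$ entries of the image is
$$(r-2)t^*+A+B-w+\epsilon,\qquad\epsilon\in\{0,1\}.$$
Since $r\ge4$, this determines $t^*$ and then $f$. By (3), the probability is at most $(2^{-cN}Q^L)^T/Q^r\le8^{-N}$. A union bound over the $4^N$ sets finishes the proof. ∎

## 5. Results

### 5.1 The transition to a single cluster

**Theorem 1.** *Assume (1), fix $\delta\in(0,1/2)$, and let $d=\lfloor\delta N\rfloor$. Whp $|S|=2^{(1-\kappa)N+o(N)}$ and the following hold.*

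*(a) If $\delta<\delta_c$, every cluster has at most $2^{1/(\kappa-h(\delta))}$ elements. The fraction of solutions that have a neighbor is at most $2^{-(\kappa-h(\delta))N+o(N)}$.*

*(b) If $\delta>\delta_c$, all solutions form one cluster. More precisely, there is a constant $k=k(\kappa,\delta)$ such that any two configurations of energy at most $QN^{2/3}$ are joined by a path of $2k$ steps. Each step has length at most $d$, and every intermediate point is a solution.*

*Proof of (b).* We construct a rich set of paths in the main block and complete one of them by Lemma 4.

Choose $\delta_1\in(\delta_c,\delta)$ and then $\eta>0$ such that
$$(1-\eta)h(\delta_1)>\kappa,\qquad\delta_1+11\eta\le\delta.$$
Choose $k\ge2$ with $(1-\eta)^{k-1}\le\eta^2/5$. Put $L=2k-1$ and $K=2\sqrt k$, and take $r$ from Lemma 4.

Let $V$ be the volume of a ball of radius $d_1=\lfloor\delta_1n\rfloor$ in $\{0,1\}^n$. Then $pV\ge1$. Fix a main block that satisfies Lemma 2 and $A\ge0.4nQ$. Both hold whp.

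*Step 1: balancing.* The main part $x$ of a configuration of energy at most $QN^{2/3}$ satisfies
$$|a\cdot x-A/2|\le\eta NQ. \tag{4}$$
Consider any $x$ obeying (4). The heavier side of the partition has sum at least $nQ/5$, so it contains a number of size at least $Q/8$. Move such numbers to the other side, one at a time. After at most $8\eta N$ moves we reach a configuration $X_0$ with $|a\cdot X_0-A/2|\le Q$.

*Step 2: a random walk.* Given $X_j$, choose $Y_j$ uniformly in the ball of radius $d_1$ around $X_j$. Obtain $X_{j+1}$ from $Y_j$ by resampling, with fair bits, a uniformly chosen set of $m$ coordinates. Each step has length at most $d_1+m$.

Write $\Lambda_j=(\ell(X_1),\dots,\ell(X_j))$. The two parts of a step add independent noise vectors modulo 2. Conditional on the past and on the second noise vector, $X_{j+1}$ is uniform on a ball. Lemma 2 therefore gives
$$\mathbb P(\Lambda_j=\Lambda)\le(Rp)^j\quad\text{for every }\Lambda. \tag{5}$$

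The walk also stays central. The spins of $X_j$ are the spins $\sigma$ of $X_0$ multiplied by exchangeable random signs. If $\rho\in[-1,1]$ is the mean product of two of these signs, then
$$4\,\mathbb E(a\cdot X_j-A/2)^2=(1-\rho)\sum_{i\le n}a_i^2+\rho\,(a\cdot\sigma)^2\le4NQ^2.$$
By Chebyshev's inequality, $X_1,\dots,X_{k-1}$ are all $K$-central with probability at least $3/4$.

*Step 3: the walk spreads out even when its levels are known.* Let $H$ denote Shannon entropy, and put $D_j=n-H(X_j\mid\Lambda_{j-1})$. There are at most $2N/p$ levels, so
$$H(X_j\mid\Lambda_j)\ge n-D_j-\log(2N/p).$$
Given $Y_j$ and $\ell(X_j)$, Lemma 2 leaves at most $RpV$ possibilities for $X_j$. Hence
$$
\begin{aligned}
H(Y_j\mid\Lambda_j)&=H(X_j\mid\Lambda_j)+\log V-H(X_j\mid Y_j,\Lambda_j)\\
&\ge n-D_j-\log(2NR).
\end{aligned}
$$
Thus the move within the ball restores, up to $o(N)$, the entropy lost by revealing the level.

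Han's inequality [12] states that a uniformly chosen set of $n-m$ coordinates carries on average at least a fraction $1-m/n$ of the entropy. The resampled coordinates add $m$ bits. Since $m/n\ge\eta$, we get
$$D_{j+1}\le(1-\eta)\big(D_j+\log(2NR)\big).$$
Starting from $D_1\le n$, this gives $D_k\le\eta^2n/4$.

Let $\mathcal A(\Lambda)$ be the support of $X_k$ given $\Lambda_{k-1}=\Lambda$. By Markov's inequality, $|\mathcal A(\Lambda_{k-1})|\ge2^{n-\eta^2n}$ with probability at least $3/4$.

Call $\Lambda$ *good for $x$* if this size bound holds and each level in $\Lambda$ contains a $K$-central point. All points on such levels are $(K+1)$-central. The vector $\Lambda_{k-1}$ is good with probability at least $1/2$. By (5), there are at least $\frac12(Rp)^{-(k-1)}$ good vectors.

*Step 4: two walks meet.* Let $\Lambda$ be good, and let $U$ be the distance from a uniform point of $\{0,1\}^n$ to $\mathcal A(\Lambda)$. The bounded-differences inequality [13] bounds each tail of $U-\mathbb EU$ by $e^{-2t^2/n}$. Therefore
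$$2^{-\eta^2n}\le\mathbb P(U=0)\le e^{-2(\mathbb EU)^2/n}.$$
This gives $\mathbb EU\le0.6\eta n$, and then $\mathbb P(U>\eta n)=o(1)$.

Now take $x,x'$ obeying (4), with good vectors $\Lambda,\Lambda'$. At least half of all points $z$ are $K$-central and lie within distance $\eta n$ of both $\mathcal A(\Lambda)$ and $\mathcal A(\Lambda')$. By Lemma 2, these points occupy at least $1/(2Rp)$ levels.

For each such $z$, choose a possible trajectory $x_1,\dots,x_k$ of the first walk that has level vector $\Lambda$ and ends within $\eta n$ of $z$. Choose $x'_1,\dots,x'_k$ in the same way for the second walk. In the sequence
$$x,\ x_1,\dots,x_{k-1},\ z,\ x'_{k-1},\dots,x'_1,\ x'$$
consecutive points are at distance at most $(\delta_1+9\eta)N$. The $L$ inner points are $(K+1)$-central. As $\Lambda$, $\Lambda'$ and $z$ vary, their level vector takes at least $\frac18(Rp)^{-L}$ values. So these tuples form a rich set.

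*Step 5: completion.* There is one rich set for each pair $(x,x')$, and these sets depend only on the main block. By Lemma 4, whp each of them contains a tuple that extends to solutions. The coordinates outside the main block add at most $m+r\le2\eta N$ to each step, including the first and the last. So every step has length at most $\delta N$. ∎

*Proof of the size estimate.* Lemma 1 gives $\mathbb E|S|\le3p2^N$, which yields the upper bound.

By Chebyshev's inequality, at least half of all configurations have energy at most $QN^{2/3}$. By (b), for any fixed $\delta>\delta_c$, each of them lies within distance $\delta N$ of a solution. Hence $|S|\ge2^{(1-h(\delta))N-o(N)}$ whp. Now let $\delta\downarrow\delta_c$. ∎

*Proof of (a).* Let $V$ now be the volume of a ball of radius $d$ in $\{0,1\}^N$. The spin vectors of two distinct configurations within distance $d$ are linearly independent. By Lemma 1,
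$$\mathbb E\,\#\{\text{ordered pairs of neighbors}\}\le2^NV(3p)^2. \tag{6}$$
Together with the size estimate, this bounds the fraction of solutions that have a neighbor.

Put $q=\lfloor1/(\kappa-h(\delta))\rfloor+1$, and suppose that a cluster has more than $2^{q-1}$ elements. Start from any element $x_0$. For $j<q$, the affine hull of $x_0,\dots,x_j$ contains at most $2^j$ configurations. So some edge of the cluster leaves this hull. Let $x_{j+1}$ be its outer endpoint.

There are at most $2^N\prod_{j<q}(2^jV)$ sequences of this form. The $q$ differences $x_j-x_0$ are linearly independent and satisfy $|a\cdot(x_j-x_0)|\le w$. By Lemma 1, such a cluster exists with probability $O(2^N(pV)^q)=o(1)$. ∎

### 5.2 The minimum distance

Let $\delta'\in(0,1/2)$ and $\delta''\in[0,1/2)$ solve
$$h(\delta')+\delta'=\kappa,\qquad h(\delta'')=\max(2\kappa-1,0).$$

**Theorem 2.** *Assume (1). The minimum distance between distinct solutions, divided by $N$, converges in probability to*
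$$\delta_{\min}=\max(\delta',\delta'').$$

*Proof.* For $\delta<\delta''$, the right side of (6) tends to zero.

For $\delta<\delta'$, two solutions within distance $\delta N$ would give a nonzero $v\in\{0,\pm1\}^N$ with at most $\delta N$ nonzero entries and $|a\cdot v|\le w$. There are at most $2^{(h(\delta)+\delta)N+o(N)}$ candidates for $v$. By Lemma 1, whp none qualifies.

Now let $\delta_{\min}<\delta<1/2$. Use the blocks of Section 4 with $L=2$, and put $d=\lfloor\delta n\rfloor$ and $V=\binom nd$. For all small $\eta$,
$$2^np\ge1,\qquad V2^dp\ge1,\qquad2^nVp^2\ge1. \tag{7}$$

Draw $(x_1,x_2)$ and $(x_3,x_4)$ independently and uniformly from the ordered pairs at distance $d$ in $\{0,1\}^n$. If they have the same level vector, then $|a\cdot(x_1-x_3)|<w$ and $|a\cdot(x_2-x_4)|<w$.

The two differences both vanish with probability $1/(2^nV)$. They can have rank one only in the following cases:

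- one of them vanishes, with probability at most $2\cdot2^{-n}$;
- $x_1-x_2=x_3-x_4$, with probability $1/(V2^d)$;
- $x_1+x_2=x_3+x_4$, with probability $1/(V2^{n-d})\le1/(V2^d)$.

By Lemma 1 and (7), the probability of equal level vectors, averaged over $a$, is at most
$$9p^2+3p\Big(\frac2{2^n}+\frac2{V2^d}\Big)+\frac1{2^nV}\le22p^2.$$
So whp it is at most $Np^2$ for the given main block.

By Chebyshev's inequality, both points of a uniform pair are 1-central with probability at least $1/2$. By the Cauchy–Schwarz inequality, such pairs have at least $1/(4Np^2)$ distinct level vectors. They therefore form a rich set. Lemma 4 gives two distinct solutions within distance $(\delta+2\eta)N$. Let $\eta\downarrow0$ and $\delta\downarrow\delta_{\min}$. ∎

For $2^{(1-\kappa)N}$ random bit strings, the limiting minimum distance is $\delta''$ [14]. We have $\delta'>\delta''$ exactly when $\kappa<\kappa^*$, where $\kappa^*\approx0.83$ solves $h(\kappa^*)=2\kappa^*-1$. Thus the NPP has the minimum distance of RBS if and only if $\kappa\ge\kappa^*$. Otherwise its solutions are strictly further apart.

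**The $Z$ lowest configurations.** Let $Z=2^{(1-\kappa)N+o(N)}$ and $\liminf M/N>\kappa$. By the size estimate, the $Z$ lowest configurations are whp sandwiched between the solution sets with exponents $\kappa\pm\varepsilon$, for any small $\varepsilon>0$. Theorem 1(b) allows endpoints outside the smaller set. So the thresholds $\delta_c$ and $\delta_{\min}$ also apply to this ensemble.

The choice $Z=2e^{0.2N}$ of [1] corresponds to $\kappa\approx0.71$. It gives $\delta_{\min}\approx0.14$, compared with about $0.09$ for RBS, and $\delta_c\approx0.195$. With the radius $d=\sqrt N$ used there, every cluster is whp a single configuration.

### 5.3 The number of clusters at the transition

We finally compute the number of clusters as a function of the number of solutions. Fix $\delta\in(0,1/2)$, put $d=\lfloor\delta N\rfloor$, and let $V$ be the volume of a ball of radius $d$ in $\{0,1\}^N$. Define
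$$\bar Z=2^Np\sqrt{\frac6{\pi N}},\qquad u(\lambda)=\sum_{k\ge1}\frac{k^{k-2}}{k!}\lambda^{k-1}e^{-k\lambda}.$$
The function $u$ is the number of components per vertex of a random graph with mean degree $\lambda$ [15].

**Theorem 3.** *Suppose that $w\to\infty$ and $\bar ZV/2^N\to\lambda_0\in(0,\infty)$. Put*
$$\lambda=\frac{\lambda_0}{2\sqrt{\delta(1-\delta)}}.$$
*Then, in probability, $|S|/\bar Z\to1$ and the number of clusters divided by $|S|$ tends to $u(\lambda)$. For the same number of random bit strings, the limit is $u(\lambda_0)$.*

*Proof.* Let $F$ be a fixed forest with $k$ vertices and $\tau\in\{1,2\}$ trees. Let $X_F$ count the injective maps of $F$ into $S$ that send edges to pairs of neighbors. We first show
$$\mathbb EX_F=(1+o(1))\,\bar Z^\tau\lambda^{k-\tau}. \tag{8}$$

*Step 1: typical labelings.* Order the vertices so that parents precede children. A *labeling* assigns spin vectors $\sigma^1,\dots,\sigma^k$ to them, with each child within distance $d$ of its parent. There are $2^{N\tau}V^{k-\tau}$ labelings. The *pattern* of coordinate $i$ is $\xi_i=(\sigma^1_i\sigma^j_i)_{j\le k}$.

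Compare this with the product model in which roots are uniform and each child flips each spin of its parent independently with probability $\delta$. Call a labeling *typical* if, for every initial segment of the vertices, all pattern frequencies are within $N^{-1/3}$ of their means in the product model.

The uniform measure on a ball is pointwise at most $O(\sqrt N)$ times the measure of independent flips. By Hoeffding's inequality, a fraction $O(e^{-N^{1/3}})$ of the labelings is atypical.

In a typical labeling, every pattern with first entry 1 occurs at least a constant times $N$ times. Nonadjacent vertices are at distance between $2\delta(1-\delta)N-o(N)>d$ and $N/2+o(N)$. In particular, the labeling is injective and creates no additional edges. Moreover,
$$N^{-1}\sum_i\xi_i\xi_i^{\mathsf T}\to\Gamma,$$
where $\Gamma_{jj'}=(1-2\delta)^{\operatorname{dist}_F(j,j')}$ within a tree and $\Gamma_{jj'}=0$ between trees. Successively removing leaves gives $\det\Gamma=(4\delta(1-\delta))^{k-\tau}$.

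*Step 2: their contribution.* Fix typical patterns and average over $a$ and $\sigma^1$. Then
$$(a\cdot\sigma^j)_{j\le k}=\sum_i\alpha_i\xi_i,$$
where the $\alpha_i=a_i\sigma^1_i$ are independent and symmetric, with variance $(1+o(1))Q^2/3$. The sum lies in the lattice $\mathbb L$ of integer vectors whose entries all have the same parity. This lattice is generated by the patterns and has covolume $2^{k-1}$. With $\chi=\operatorname{Re}\psi$, Fourier inversion gives, for $y\in\mathbb L$,
$$\mathbb P\Big(\sum_i\alpha_i\xi_i=y\Big)=2^{k-1}\int_{\mathbb R^k/\mathbb L^*}e^{-2\pi i\theta\cdot y}\prod_i\chi(\theta\cdot\xi_i)\,d\theta.$$

Equation (2) and a Taylor expansion give $|\chi(t)|\le(1+c_2Q^2\|t\|^2)^{-1/2}$ for some $c_2>0$. Also, $\max_\xi\|\theta\cdot\xi\|$ is at least a constant times $\operatorname{dist}(\theta,\mathbb L^*)$. This holds near $\mathbb L^*$ by equivalence of norms, and elsewhere by compactness. The integrand is therefore bounded by
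$$\big(1+c_3Q^2\operatorname{dist}(\theta,\mathbb L^*)^2\big)^{-c_3N}$$
for some $c_3>0$. Rescale $\theta$ by $Q\sqrt N$ and apply dominated convergence. Uniformly for $y\in\mathbb L\cap[-w,w]^k$, the probability equals
$$(1+o(1))\,2^{k-1}(2\pi NQ^2/3)^{-k/2}(\det\Gamma)^{-1/2}.$$
Since $w\to\infty$, there are $(1+o(1))(2w)^k/2^{k-1}$ such $y$. Summing over $y$ and over the typical labelings gives the right side of (8).

*Step 3: atypical injective labelings.* By Lemma 1, a labeling of linear rank $q$ lies in $S$ with probability at most $(3p)^q$. We sum this weight one vertex at a time. A label in the span of earlier labels has at most $2^k$ choices and does not increase the rank. So a nonroot contributes a factor at most $2^k+3pV=O(\sqrt N)$. A root contributes at most $2^k+3p2^N=O(\bar Z\sqrt N)$.

Let $j$ be the first index at which the initial segment is atypical. The earlier labels exhibit all patterns, so they are linearly independent. If $\sigma^j$ is outside their span, Step 1 gains a factor $O(e^{-N^{1/3}})$.

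Otherwise write $\sigma^j=\sum_{l<j}\beta_l\sigma^l$. Then $\sum_l\pm\beta_l=\pm1$ for every choice of signs. This forces $\sum|\beta_l|=\sum\beta_l^2=1$, so $\sigma^j=\pm\sigma^l$ for some $l<j$. Injectivity excludes the plus sign. For a nonroot the minus sign is also impossible, because $-\sigma^l$ is at distance at least $N/2-o(N)$ from the parent. So $j$ is the second root. It has at most $k$ choices, which gains a factor $O(1/\bar Z)$.

The total contribution is
$$O(\bar Z^\tau N^{k/2})\big(e^{-N^{1/3}}+1/\bar Z\big)=o(\bar Z^\tau).$$
This proves (8). It also shows that connected sets of solutions of any fixed size that contain a cycle have expected number $o(\bar Z)$.

*Step 4: counting clusters.* For a tree $F$, the square $X_F^2$ is $X_{F\sqcup F}$ plus the number of overlapping pairs of embeddings. An overlapping pair covers a connected set of fewer than $2k$ solutions. By (8), these pairs have expected number $O(\bar Z)$. Hence $X_F/\bar Z\to\lambda^{k-1}$ in probability. The case $k=1$ gives $|S|/\bar Z\to1$.

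For a connected set $C$ of $k$ solutions, let $n(C)$ be its number of outside neighbors. We may discard configurations containing a cycle. Cayley's formula then gives, for each fixed $j$,
$$\frac1{\bar Z}\sum_C\binom{n(C)}j\longrightarrow\frac{k^{k-2}}{k!}\lambda^{k-1}\frac{(k\lambda)^j}{j!}.$$
By the Bonferroni inequalities, the number of clusters of size $k$, divided by $\bar Z$, tends to $k^{k-2}\lambda^{k-1}e^{-k\lambda}/k!$. There are at most $|S|/k_0$ clusters larger than $k_0$. Summing over $k\le k_0$ and letting $k_0\to\infty$ proves the claim for the NPP.

For RBS, independence gives (8) directly with $\lambda_0$ in place of $\lambda$. Step 1 again shows that cycles are negligible, and Step 4 is unchanged. ∎

The two curves thus have the same shape, but they are shifted against each other. The NPP has as many clusters per solution as RBS whose density is larger by the factor $1/(2\sqrt{\delta(1-\delta)})$. For $\delta=1/6$, which is $\sqrt N/N$ at $N=36$, this factor is about $1.34$. Such a modest shift is consistent with the close agreement seen in [1].

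## 6. Summary and Outlook

We have determined the cluster structure of number partitioning for moves of linear size. Below $\delta_{\min}$ no solution has a neighbor. Between $\delta_{\min}$ and $\delta_c$ neighbors exist, but all clusters are bounded and almost all solutions are isolated. Above $\delta_c$ any two solutions are joined in a bounded number of steps.

Both thresholds depend only on the exponent $\kappa$. They do not depend on whether perfect partitions exist. This proves a precise form of the observation in [1] that the solvable and unsolvable phases have the same cluster structure. The resemblance to random bit strings, however, is only partial. The mean degree at the transition differs by an explicit factor, and the minimum distance differs for $\kappa<\kappa^*$.

Two questions remain open. Theorem 3 suggests that a giant cluster appears at $\lambda=1$, but we have not proved this. We have also not treated cutoffs so high that clusters merge at a sublinear radius such as $d=\sqrt N$.
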